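\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Embedding of Homogeneous Fractals]{A Short Proof of the Embedding Theorem for Homogeneous Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bilipschitz embedding theorem of L\"u, Lou, Wen and Xi for homogeneous fractals. The part of the theorem about arbitrary sets is deduced from the part about uniformly disconnected sets, applied to one explicit ultrametric on $\{0,1\}^{\mathbb N}$. No Moran sets are needed, and the approximating subset is found with an exactly prescribed dimension function.
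\end{abstract}
\maketitle

\section{Introduction}

A compact set is \emph{Ahlfors--David $s$-regular} when it carries a measure giving mass comparable to $r^s$ to its balls of radius $r$. Mattila and Saaranen \cite{MS} studied when one such set has a bilipschitz copy inside another. L\"u, Lou, Wen and Xi \cite{LLWX} extended their results to the following class, in which the Hausdorff and packing dimensions may differ. We write $|A|$ for the diameter of $A$ and $B(x,r)$ for a closed ball. Each compact set is regarded as a metric space in its own right.

\begin{definition}[\cite{LLWX}]\label{D:hom}
A compact metric space $A$ with $|A|>0$ is \textbf{homogeneous} if it supports a Borel probability measure $\mu$ for which there are constants $\lambda\ge1$, $\kappa\in(0,1)$ and $1<\delta\le\Delta<\infty$ with
\begin{equation}\label{E:hom}
\mu(B(x,r))\le\lambda\,\mu(B(x',r))\quad\text{and}\quad
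\delta\le\frac{\mu(B(x,r))}{\mu(B(x,\kappa r))}\le\Delta
\end{equation}
whenever $x,x'\in A$ and $0<r\le|A|$.
\end{definition}

The exponent $s$ is now replaced by a function. Fix $x^*\in A$, and let $\alpha_A$ be any function such that
\begin{equation}\label{E:alpha}
\alpha_A(r)\log r=\log\mu(B(x^*,r))+O(1)\qquad\text{as }r\to0.
\end{equation}
In the notation of \cite{LLWX}, this is the relation $\alpha_A(r)\sim\alpha_A(x^*,r)$. Homogeneous sets are compared by the Hausdorff distance $\dd_H$ and by
\[
\chi(A,B)=\limsup_{r\to0}\left|\log\frac{\alpha_A(r)}{\alpha_B(r)}\right|.
\]

\subsection{Embedding theorem}

We write $A\hookrightarrow B$ if $A$ is bilipschitz equivalent to a subset of $B$. The space $A$ is \emph{uniformly disconnected} if, for some $C>1$ and $r^*>0$, every $x\in A$ and $0<r<r^*$ admit a set $E\subset A$ with
\begin{equation}\label{E:ud}
B(x,r)\subset E\subset B(x,Cr)\quad\text{and}\quad\dd(E,A\setminus E)>r.
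\end{equation}
Our aim is to prove the main result of \cite{LLWX}, which is Theorem 2 there.

\begin{theorem}[L\"u, Lou, Wen and Xi]\label{T:main}
Let $A$ and $B$ be homogeneous, and assume that
\begin{equation}\label{E:hyp}
\sup_{r'<r_0r<r<r_0}\left|\frac{\alpha_A(r)\log r-\alpha_A(r')\log r'}{\alpha_B(r)\log r-\alpha_B(r')\log r'}\right|<1
\end{equation}
for some $r_0\in(0,1)$. Then the following hold.
\begin{enumerate}
\item For each $\varepsilon>0$, some homogeneous set $A_\varepsilon\subset A$ satisfies $\dd_H(A_\varepsilon,A)<\varepsilon$, $\chi(A_\varepsilon,A)<\varepsilon$ and $A_\varepsilon\hookrightarrow B$.
\item If $A$ is uniformly disconnected, then $A\hookrightarrow B$.
\end{enumerate}
\end{theorem}

We work with the mass of a ball rather than with $\alpha_A$. The notation $u\lesssim v$ means that $u/v$ is bounded independently of the points and radii involved, and $u\asymp v$ means $u\lesssim v\lesssim u$.

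\begin{definition}\label{D:gauge}
A \textbf{gauge} is a non-decreasing, right-continuous function $a\colon(0,\infty)\to(0,1]$, equal to $1$ for large $r$, such that
\begin{enumerate}
\item[(G1)] $a(2r)\lesssim a(r)$ for $r>0$;
\item[(G2)] $a(r)/a(\eta r)\to\infty$ as $\eta\to0$, uniformly for $r\in(0,1]$.
\end{enumerate}
A compact metric space $A$ is \textbf{$a$-regular} if it carries a Borel probability measure $\mu$ with $\mu(B(x,r))\asymp a(r)$ for all $x\in A$ and $r>0$.
\end{definition}

Such sets are known as $h$-sets in the Euclidean setting \cite{Bricchi}. Lemma \ref{L:gauge} below shows that they are exactly the homogeneous sets. In this language, part (2) of Theorem \ref{T:main} takes the following local form.

\begin{proposition}\label{P:emb}
Let $A$ be $a$-regular and uniformly disconnected, and let $B$ be $b$-regular. Suppose that, for some $\theta\in(0,1)$,
\begin{equation}\label{E:H}
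\frac{a(R)}{a(r)}\lesssim\left(\frac{b(R)}{b(r)}\right)^{\theta}\qquad\text{for all }0<r\le R.
\end{equation}
Then $A$ has a bilipschitz embedding into every ball of $B$.
\end{proposition}

\subsection{Approximation theorem}

The point of this paper is that part (1) needs no further recursive construction. If $a$ is a gauge and $0<\tau<1$, then $a^\tau$ is a gauge, and the pair $(a^\tau,a)$ satisfies (\ref{E:H}) trivially. So Proposition \ref{P:emb} embeds any uniformly disconnected $a^\tau$-regular space into $A$, and also into $B$. Such a space can be written down by a formula, and this gives the next result.

\begin{theorem}\label{T:approx}
Let $A$ be $a$-regular, $0<\tau<1$ and $\varepsilon>0$. There are a uniformly disconnected $a^\tau$-regular space $\Sigma$ and a bilipschitz embedding $f\colon\Sigma\to A$ such that $f(\Sigma)$ is homogeneous,
\[
\dd_H(f(\Sigma),A)<\varepsilon\quad\text{and}\quad\chi(f(\Sigma),A)=|\log\tau|.
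\]
In fact, one can take $\alpha_{f(\Sigma)}=\tau\alpha_A$.
\end{theorem}

\subsection{Earlier work}

In \cite{LLWX}, the set $A_\varepsilon$ is built from a tree of balls in $A$ and is then matched with a Moran set in a Euclidean space. Its homogeneity comes from a study of Moran measures, and $\chi(A_\varepsilon,A)$ is bounded by adding up the errors made at each level of the tree. Parts (1) and (2) then require their own trees in $B$, the second by way of a decomposition lemma. Here there is a single recursion, in Proposition \ref{P:emb}, and both the homogeneity of $A_\varepsilon$ and the value of $\chi$ are read off from the gauge $a^\tau$.

That recursion is not new. Counting separated points and placing them in nested balls is the method of \cite[Lemma 2.1 and Section 3]{MS}, also used in \cite{LLWX}. The same paper \cite{MS} finds regular Cantor subsets of every smaller dimension in an Ahlfors--David regular set, which is the model for Theorem \ref{T:approx}. Chains are a standard tool for uniformly disconnected spaces \cite[Chapter 15]{DS}, and so is changing an ultrametric by a monotone function, see e.g.\ \cite{Semmes}. What we add is the reduction of part (1) to part (2) through the gauge $a^\tau$.

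Recently Eriksson-Bique and Garg \cite[Theorem 1.3 and Corollary 6.5]{EG} used nested balls to embed a bounded uniformly disconnected space into any complete space whose lower Assouad dimension exceeds the Assouad dimension of the source. This recovers part (2) for Ahlfors--David regular sets. Their hypothesis does not follow from (\ref{E:hyp}), which compares the two sets only over the same range of scales. For instance, let $a=b^{1/2}$, where the slope of $\log b$ against $\log r$ alternates between $1$ and $3$ on longer and longer intervals. Then (\ref{E:hyp}) holds, while the source has Assouad dimension $3/2$ and the target has lower Assouad dimension $1$.

Section 2 translates Definition \ref{D:hom} and condition (\ref{E:hyp}) into the language of gauges. Section 3 proves Proposition \ref{P:emb}, and Section 4 deduces Theorems \ref{T:approx} and \ref{T:main}. The proofs use no result from the papers cited above.

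\section{Gauges of homogeneous sets}

By (G1), a gauge satisfies $a(cr)\asymp a(r)$ for each fixed $c>0$. Hence the interval $(0,1]$ in (G2) can be exchanged for any other interval $(0,R]$. Also, (G2) gives $a(r)\to0$ as $r\to0$.

\begin{lemma}\label{L:gauge}
\begin{enumerate}
\item If $A$ is homogeneous, then $a(r)=\mu(B(x^*,r))$ is a gauge and $A$ is $a$-regular.
\item An $a$-regular space is homogeneous.
\item A bilipschitz image of an $a$-regular space is $a$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $a$ is non-decreasing and right-continuous, and $a=1$ on $[|A|,\infty)$. So the bound $a(r)\le\Delta a(\kappa r)$ from (\ref{E:hom}) holds for all $r>0$. Iterating it gives $a>0$ and (G1). Likewise $a(r)\ge\delta^na(\kappa^nr)$ for $r\le|A|$, which gives (G2). Regularity is the first inequality in (\ref{E:hom}).

(2) The measure has full support and no atoms, so $|A|>0$. The first inequality in (\ref{E:hom}) is clear. The ratio in the second is comparable to $a(r)/a(\kappa r)$, with constants independent of $\kappa$. By (G2) it is at least $2$ for all $r\le|A|$ once $\kappa$ is small, and by (G1) it is bounded for this $\kappa$.

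(3) If $f$ is an $L$-bilipschitz bijection, then $B(x,r/L)\subset f^{-1}(B(f(x),r))\subset B(x,Lr)$. Use the image measure and (G1).
\end{proof}

Call a set \emph{$r$-separated} if its distinct points are at distance greater than $r$. In a compact space such a set is finite, and it extends to a maximal one.

\begin{lemma}\label{L:count}
In an $a$-regular space, if $0<r\le R$ and $S$ is a maximal $r$-separated subset of $B(x,R)$, then $\#S\asymp a(R)/a(r)$.
\end{lemma}

\begin{proof}
The balls $B(z,r)$, $z\in S$, cover $B(x,R)$. The balls $B(z,r/2)$ are disjoint and lie in $B(x,2R)$. Compare measures and use (G1).
\end{proof}

Taking $R=|A|$ shows that $A$ determines its gauge up to a bounded factor. In particular, $\chi$ does not depend on the measures chosen.

\begin{lemma}\label{L:hyp}
Let $a$ and $b$ be the gauges of $A$ and $B$ from Lemma $\ref{L:gauge}(1)$. Then $(\ref{E:hyp})$ implies $(\ref{E:H})$.
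\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$ bound the supremum in (\ref{E:hyp}). Choose $R_0<r_0$ so that the error terms in (\ref{E:alpha}), for both $A$ and $B$, are bounded on $(0,R_0]$.

Suppose $R\le R_0$. If $r<r_0R$, then (\ref{E:hyp}) gives
\[
\log\frac{a(R)}{a(r)}\le\theta\log\frac{b(R)}{b(r)}+O(1).
\]
If $r_0R\le r\le R$, then $a(R)/a(r)\lesssim1\le b(R)/b(r)$. Finally, if $R>R_0$, replace $R$ by $R_0$ and $r$ by $\min(r,R_0)$. This changes both sides of (\ref{E:H}) by bounded factors.
\end{proof}

\section{Bilipschitz embedding of uniformly disconnected sets}

\begin{proof}[Proof of Proposition \ref{P:emb}]
By Lemma \ref{L:gauge}(3), we may multiply the two metrics by constants and keep the same gauges. So assume that $|A|=1$ and that the given ball of $B$ is $B(y_0,2)$. Take $C$ and $r^*$ from (\ref{E:ud}), let $0<\eta<\min(1/5,r^*)$, and put
\[
q_k=\frac{a(\eta^k)}{a(\eta^{k+1})}\qquad(k\ge0).
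\]

\textbf{Step 1.} We partition $A$ and choose $\eta$. Declare two points of $A$ equivalent if a finite chain in $A$ with steps of length at most $\eta^k$ joins them, and call the classes \emph{$k$-cells}. The only $0$-cell is $A$. Each $k$-cell is a union of $(k+1)$-cells, its \emph{children}. Points in different $k$-cells are more than $\eta^k$ apart. The $k$-cell containing $x$ lies in $B(x,C\eta^k)$: this is clear for $k=0$, and for $k\ge1$ a chain starting at $x$ cannot leave the set $E$ given by (\ref{E:ud}) with $r=\eta^k$.

Choosing one point in each child of a $k$-cell therefore gives an $\eta^{k+1}$-separated subset of a ball of radius $C\eta^k$. By Lemma \ref{L:count}, (G1) and (\ref{E:H}), there are constants $c_1,c_2>0$, independent of $k$ and $\eta$, such that
\begin{itemize}
\item every $k$-cell has at most $c_1q_k$ children;
\item every ball of radius $\eta^k$ in $B$ contains a $5\eta^{k+1}$-separated set of at least $c_2q_k^{1/\theta}$ points.
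\end{itemize}
By (G2), $\inf_kq_k\to\infty$ as $\eta\to0$. Since $1/\theta>1$, we can fix $\eta$ so that $c_1q_k\le c_2q_k^{1/\theta}$ for every $k$.

\textbf{Step 2.} We define the embedding. Assign $y_0$ to the $0$-cell. If a point $y\in B$ has been assigned to a $k$-cell, assign to its children distinct points of a $5\eta^{k+1}$-separated subset of $B(y,\eta^k)$. Step 1 provides enough of them.

Let $f_k(x)$ be the point assigned to the $k$-cell containing $x$. Then $\dd(f_k(x),f_{k+1}(x))\le\eta^k$, so $f_k(x)$ converges to a point $f(x)\in B$, and
\[
\dd(f(x),f_k(x))\le2\eta^k.
\]
In particular $f(A)\subset B(y_0,2)$. Given $x\ne x'$, let $k$ be the largest integer for which they lie in the same $k$-cell. Then $f_k(x)=f_k(x')$ and $\dd(f_{k+1}(x),f_{k+1}(x'))>5\eta^{k+1}$. Hence
\[
\eta^{k+1}<\dd(x,x')\le C\eta^k\quad\text{and}\quad\eta^{k+1}<\dd(f(x),f(x'))\le4\eta^k,
\]
and $f$ is bilipschitz.
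\end{proof}

\section{Approximating by a symbolic space}

\subsection{A space with prescribed gauge}

\begin{lemma}\label{L:model}
For every gauge $g$, the Cantor space $\Sigma=\{0,1\}^{\mathbb N}$ has a compatible metric in which it is $g$-regular and uniformly disconnected.
\end{lemma}

\begin{proof}
Let $D$ be the usual ultrametric, $D(w,w')=2^{-n}$ when the longest common prefix of $w$ and $w'$ has length $n$. Let $m$ be the $(\frac12,\frac12)$ Bernoulli measure. For $w\ne w'$ set
\[
\rho(w,w')=\min\{r>0:\ g(r)\ge D(w,w')\},
\]
and set $\rho(w,w)=0$. The minimum exists because $g$ is right-continuous, tends to $0$ at $0$, and takes the value $1$. Thus
\[
\rho(w,w')\le r\iff D(w,w')\le g(r).
\]
It follows that $\rho$ is an ultrametric with the same topology as $D$. Its ball $B(w,r)$ is the $D$-ball of radius $g(r)$, a cylinder with
\begin{equation}\label{E:mass}
g(r)/2<m(B(w,r))\le g(r).
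\end{equation}
So $\Sigma$ is $g$-regular. Every point of $B(w,r)$ is at distance greater than $r$ from every point of its complement, and both sets are compact. Hence (\ref{E:ud}) holds with $E=B(w,r)$.
\end{proof}

\subsection{Proof of the approximation theorem}

\begin{proof}[Proof of Theorem \ref{T:approx}]
Take $\Sigma$ from Lemma \ref{L:model} with $g=a^\tau$. The pair $(a^\tau,a)$ satisfies (\ref{E:H}) with $\theta=\tau$. By Proposition \ref{P:emb}, $\Sigma$ embeds into every ball of $A$.

Cover $A$ by balls $B(z_i,\varepsilon/2)$, $1\le i\le p$, with distinct centers. Choose $s\in(0,\varepsilon/2)$ so that the balls $B(z_i,s)$ are disjoint. Split $\Sigma$ into $p$ non-empty clopen pieces, and on the $i$-th piece let $f$ be the restriction of an embedding $\Sigma\hookrightarrow B(z_i,s)$. For $w,w'$ in different pieces, both $\rho(w,w')$ and $\dd(f(w),f(w'))$ lie between positive constants, by compactness. So $f$ is bilipschitz. Its image meets each $B(z_i,s)$, whence $\dd_H(f(\Sigma),A)\le\varepsilon/2+s<\varepsilon$.

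By Lemma \ref{L:gauge}, $f(\Sigma)$ is $a^\tau$-regular and homogeneous. As $r\to0$, we have $\log a(r)\to-\infty$ and
\[
\alpha_{f(\Sigma)}(r)\log r=\tau\log a(r)+O(1),\qquad\alpha_A(r)\log r=\log a(r)+O(1).
\]
Thus $\tau\alpha_A$ is an admissible choice of $\alpha_{f(\Sigma)}$, and $\chi(f(\Sigma),A)=|\log\tau|$.
\end{proof}

\subsection{Proof of the embedding theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemmas \ref{L:gauge} and \ref{L:hyp}, $A$ and $B$ are regular with gauges $a$ and $b$ satisfying (\ref{E:H}). Proposition \ref{P:emb} gives part (2).

For part (1), choose $\tau\in(0,1)$ with $|\log\tau|<\varepsilon$, and let $A_\varepsilon=f(\Sigma)$ be as in Theorem \ref{T:approx}. Since $(a(R)/a(r))^\tau\le a(R)/a(r)$ for $r\le R$, the pair $(a^\tau,b)$ also satisfies (\ref{E:H}). So Proposition \ref{P:emb} gives $\Sigma\hookrightarrow B$. Composing with $f^{-1}$, we obtain $A_\varepsilon\hookrightarrow B$.
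\end{proof}

\begin{remark}
As in \cite{LLWX}, the set $A_\varepsilon$ is bilipschitz equivalent to a Moran set, although the proof did not need this. Put $r_k=\eta^k|\Sigma|$. Every ball of radius $r_{k-1}$ in $\Sigma$ splits into the same number $n_k$ of balls of radius $r_k$, and by $(\ref{E:mass})$ this number is within a factor $2$ of $g(r_{k-1})/g(r_k)$. For a small fixed $\eta\le1/3$, conditions {\rm(G1)} and {\rm(G2)} give $2\le n_k\le2^d$ for some $d$ and all $k$. Start from $[0,1]^d$, and at stage $k$ replace each cube by $n_k$ of its corner cubes of ratio $\eta$. Match the balls of $\Sigma$ with these cubes. Two points first separated at stage $k$ are then at distance comparable to $\eta^k$, both in $\Sigma$ and in the resulting Moran set.
\end{remark}

\end{document}
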